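\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Jumps forced by a finite jet]{Jumps of the holomorphic closure dimension\\ forced by a finite jet}
\author{Claude}
\date{Autonomous unpublished manuscript}

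\subjclass[2020]{Primary 32V40, 32B10; Secondary 13B40, 03D35}
\keywords{holomorphic closure dimension; CR dimension; Gabrielov regularity; Artin approximation; algebraizability; undecidability}

\begin{abstract}
For every $m\geq1$ we construct a real analytic submanifold of generic CR dimension $m$ whose finite jet at a point forces a jump of the holomorphic closure dimension on every real analytic submanifold with that jet and that generic CR dimension. Hence real algebraic germs are not dense among real analytic germs of a given positive generic CR dimension. This follows from a universality theorem: approximating a solution of any algebraic system of partial differential equations reduces to approximating a map germ by germs of the same generic rank. In particular, Artin approximation fails for the rank condition, and no algorithm decides whether a jet extends to a germ of positive corank.
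\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Results}
\label{sec:intro}

Let $M$ be a connected real analytic submanifold of $\C^N$ through the origin. Its \emph{holomorphic closure dimension} $\dim_{HC}M_0$ is the dimension of the smallest complex analytic germ containing the germ $M_0$. Off a nowhere dense analytic subset, $M$ is a CR manifold of some CR dimension $m$, called the \emph{generic CR dimension}, and there the holomorphic closure dimension is $\dim M-m$. Adamus and Shafikov~\cite{AS} found that one can have $\dim_{HC}M_0>\dim M-m$. We then say that $M$ has a \emph{jump} at $0$. They identified jumps with the irregularity, in the sense of Gabrielov~\cite{Ga}, of a projection of the complexification, and deduced that real algebraic manifolds have none.

It is natural to ask whether this transcendental behaviour can be perturbed away. Is $M$ osculated, to any order, by real algebraic manifolds of the same generic CR dimension? Without the complex structure, algebraic approximation is known to be compatible with the dimension~\cite{FFW} and, for Cohen--Macaulay germs, with the Hilbert--Samuel function~\cite{AP}. Truncation of Taylor series gives a positive answer if $m=0$. It does so too if $M$ is a CR manifold, since $M$ is then generic in a complex submanifold. Thus the known non-algebraizable CR manifolds \cite{HJY,GM,F,GK} give no obstruction. Neither do the examples of~\cite{AS}; see Example~\ref{ex:removable}. We show that the answer is nevertheless negative for every $m\geq1$.

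\begin{theorem}
\label{thm:jump}
For every $m\geq1$ there are a real analytic submanifold $M\ni0$ of some $\C^N$, of generic CR dimension $m$, and an integer $k$ with the following property. Every real analytic submanifold $M'$ of generic CR dimension $m$ that has the same $k$-jet at $0$ as $M$ satisfies
\[
\dim_{HC}M'_0>\dim M'-m .
\]
In particular, no such germ $M'_0$ is biholomorphic to a real algebraic one.
\end{theorem}

The reason is that the condition of having a given generic rank, which is trivial at a generic point, can encode an arbitrary differential system at a singular point. The \emph{corank} of a formal map $(\C^d,0)\to(\C^n,0)$ is $d$ minus the generic rank of its Jacobian matrix. The map is \emph{formally regular} if the formal relations among its components define a germ of dimension equal to the generic rank. Maps that are regular in the sense of Gabrielov, Nash maps among them, are formally regular. An \emph{algebraic differential system} is a finite set of polynomial equations in the independent variables, the unknown functions and their partial derivatives. We write $\mm$ for the maximal ideal of any power series ring.

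\begin{theorem}
\label{thm:universal}
Let $\hat u$ be a formal power series solution of an algebraic differential system. There are a formal map $\Phi$ of corank one, convergent if $\hat u$ is, and an integer $c$ with the following property. Let $k>c$, and let $\Phi'\equiv\Phi\bmod\mm^k$ be a formal map of positive corank. Then the system has a solution $u\equiv\hat u\bmod\mm^{k-c}$ such that
\begin{itemize}
\item[(i)] $u$ is convergent if $\Phi'$ is convergent;
\item[(ii)] $u$ is algebraic if $\Phi'$ is formally regular.
\end{itemize}
\end{theorem}

Artin approximation is known to fail for differential equations, and for equations whose unknowns depend on prescribed variables; see \cite{B,DL} and the survey~\cite{Ro}. By Theorem~\ref{thm:universal}, it already fails for the vanishing of the maximal minors of the Jacobian matrix.

\begin{corollary}
\label{cor:artin}
{\rm(a)} There are a holomorphic germ $\Phi$ of corank one and an integer $k$ such that no formally regular map of positive corank is congruent to $\Phi$ modulo $\mm^k$.

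{\rm(b)} There are a formal map $\Phi$ of corank one and an integer $k$ such that no holomorphic germ of positive corank is congruent to $\Phi$ modulo $\mm^k$.
\end{corollary}

Moreover, the jets of such maps have no effective description.

\begin{theorem}
\label{thm:undecidable}
There are $d$ and $n$ for which no algorithm decides, given $k$ and a polynomial map $(\C^d,0)\to(\C^n,0)$ with rational coefficients, whether this map is congruent modulo $\mm^k$ to a holomorphic germ of positive corank. The same holds with formal maps in place of holomorphic germs.
\end{theorem}

Consequently, it is undecidable whether a finite jet of a real submanifold is the jet of a real analytic submanifold of positive generic CR dimension. There is also a consequence for hypersurfaces. Recall that a germ of a real hypersurface is \emph{holomorphically degenerate} if some non-zero holomorphic vector field is tangent to it.

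\begin{corollary}
\label{cor:hypersurface}
There are a pseudoconvex, minimal, holomorphically degenerate real analytic hypersurface $H\ni0$ and an integer $k$ such that every real algebraic hypersurface with the same $k$-jet at $0$ as $H$ is holomorphically nondegenerate.
\end{corollary}

The dimensions in these results are large, and we do not know the smallest possible ones. Approximation is always understood in the sense of jets.

Section~\ref{sec:background} collects the algebraic tools. In Section~\ref{sec:configurations} a differential system is converted into a moving configuration of points in the projective plane, by Becker's device~\cite{B} and the von Staudt constructions familiar from Mn\"ev's theorem~\cite{Mn}. Section~\ref{sec:two} is the core of the paper. There the configuration is placed in the first integrals of a vector field modelled on Roberts' counterexample to Hilbert's fourteenth problem~\cite{R1}, and is recovered from any nearby map of the same rank. This gives maps of corank two. The passage to corank one is made in Section~\ref{sec:proof-main}. The remaining statements are proved in Sections~\ref{sec:analytic} and~\ref{sec:cr}, and Section~\ref{sec:examples} contains two examples.

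%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:background}

Let $\OO=\C[[x_1,\dots,x_d]]$. For a formal map $\vp:(\C^d,0)\to(\C^n,0)$, let $r^1(\vp)$ be the rank of the Jacobian matrix $D\vp$ over the fraction field of $\OO$, and let
\[
r^2(\vp)=\dim\C[[Y_1,\dots,Y_n]]/\ker\vp^* .
\]
For convergent $\vp$, define $r^3(\vp)$ in the same way using convergent series. Then $r^1\leq r^2\leq r^3$. Gabrielov regularity means $r^1=r^3$, and formal regularity means $r^1=r^2$.

\begin{lemma}
\label{lem:slice}
If $\Phi(z,x)=(z,f(z,x))$ with $z\in\C^e$, then $r^2(f(0,\cdot))\leq r^2(\Phi)-e$.
\end{lemma}

\begin{proof}
The prime ideal of relations of $\Phi|_{z_1=0}$ contains that of $\Phi$. The inclusion is strict, because of the first coordinate of the target. So setting $z_1=0$ lowers $r^2$ by at least one. Repeat with $z_2,\dots,z_e$.
\end{proof}

We use the following standard facts.
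\begin{itemize}
\item[(F1)] A lower bound on the height of an ideal of $\OO$ persists under perturbations of its generators of sufficiently high order. (Add linear forms to make the ideal $\mm$-primary, and apply Nakayama's lemma.)
\item[(F2)] The height of an ideal of $\OO$ is at least the height of the ideal generated by the initial forms of any of its elements. Initial forms may be taken with respect to all the variables or to some of them.
\item[(F3)] Write $I_r(B)$ for the ideal of $r\times r$ minors of a matrix $B$. Over a Cohen--Macaulay local ring $R$, a complex $0\to R^2\xrightarrow{A}R^d\xrightarrow{B}R^n$ is exact if $\hgt I_2(A)\geq2$ and $\hgt I_{d-2}(B)\geq1$ \cite{BE}.
\item[(F4)] A formal solution of a finite system of convergent equations can be approximated to any order by convergent solutions~\cite{A}.
\item[(F5)] For a polyradius $\varrho$ put $|\sum f_\alpha x^\alpha|_\varrho=\sum|f_\alpha|\varrho^\alpha$. If $L$ is a matrix of convergent series, there are arbitrarily small $\varrho$, each with a constant $C$, such that every convergent $f\in\im L$ can be written $f=Lg$ with $|g|_{t\varrho}\leq C|f|_{t\varrho}$ for all $t\in[1/2,1]$ \cite[\S1]{Ma}.
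\end{itemize}

\begin{definition}
A \emph{good pair} $(A,B)$ consists of a $d\times2$ matrix $A$ and an $n\times d$ matrix $B$ over $\OO$ with $BA=0$, $\hgt I_2(A)\geq4$ and $\hgt I_{d-2}(B)\geq2$.
\end{definition}

\begin{lemma}
\label{lem:torsion}
If $(A,B)$ is a good pair, then $B$ has rank $d-2$ and $\coker B$ is torsion-free.
\end{lemma}

\begin{proof}
The rank is clear. By (F3), $A$ and $B$ form a free resolution of $\coker B$. If $\mathfrak p\neq0$ is an associated prime of $\coker B$, the Auslander--Buchsbaum formula shows that the projective dimension at $\mathfrak p$ equals $\hgt\mathfrak p$, which is therefore $1$ or $2$. But at a prime of height one the cokernel is free. At a prime of height two $A$ splits, so the projective dimension is at most one.
\end{proof}

The next lemma is in the spirit of~\cite{E}. The difference is that only one matrix is perturbed, and the other has to be found.

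\begin{lemma}
\label{lem:lift}
Let $(A,B)$ be a good pair. There is an integer $c_0$ such that, if $B'\equiv B\bmod\mm^{c_0}$ has rank at most $d-2$, then for every $a\in\OO^d$ there is $a'\in\ker B'$ with
\[
\ord(a'-a)\geq\ord(B'a)-c_0 .
\]
Moreover, $B'$ belongs to a good pair $(A',B')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:torsion}, $\coker B$ embeds in a free module, so $\im B=\ker C$ for some matrix $C$. By the Artin--Rees lemma there is $c_1$ such that every element of order at least $l$ in the image of $B$, or of $C$, has a preimage of order at least $l-c_1$. Fix a non-zero minor $\delta$ of $B$ of size $d-2$, and take $c_0>c_1+\ord\delta$. The corresponding minor $\delta'$ of $B'$ has the same order as $\delta$.

Let $e\in\im B'$ have order at least $l$. Since $B'$ has rank $d-2$, Cramer's rule gives $\delta'e=B'b_0$ with $\ord b_0\geq l$. Hence $\delta'Ce=C(B'-B)b_0$, and $\ord Ce\geq l+1+c_1$. So $Ce=Ce_1$ with $\ord e_1\geq l+1$, and $e-e_1=Bb$ with $\ord b\geq l-c_1$. The element $e-B'b=e_1-(B'-B)b$ of $\im B'$ has order at least $l+1$.

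Iterating from $e=B'a$, we obtain $B'a=B'b$ with $\ord b\geq\ord(B'a)-c_1$, and we put $a'=a-b$. For the last assertion, apply this to the columns of $A$, enlarge $c_0$, and use (F1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Differential systems and configurations}
\label{sec:configurations}

Let $w=(w_1,\dots,w_q)$. A \emph{constrained system} imposes the following conditions on finitely many series $f_\mu\in\C[[w]]$.
\begin{itemize}
\item[(a)] $f_i=w_i$ for $i\leq q$. Some other $f_\mu$ are prescribed constants, and $0,1,-1$ are among them.
\item[(b)] Each $f_\mu$ is forbidden to involve a prescribed set of variables. This set consists of all variables for a constant, and of all except $w_i$ for $f_i$, $i\leq q$.
\item[(c)] Finitely many equations of the forms $f_\lambda=f_\mu f_\nu$ and $2f_\lambda=f_\mu+f_\nu$ hold.
\end{itemize}

\begin{lemma}
\label{lem:becker}
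For every algebraic differential system in $w_1,\dots,w_{q-1}$ there is a constrained system, whose unknowns include the original ones, such that forgetting the new unknowns is a bijection between the sets of formal solutions. Its inverse is $\mm$-adically continuous and preserves convergence. If the system is defined over $\Q$, the inverse also preserves rationality of coefficients.
\end{lemma}

\begin{proof}
Forbid the original unknowns to involve $w_q$. Given an unknown $v$ not involving $w_q$ and an index $i<q$, introduce $U$ not involving $w_i$, $V$ not involving $w_q$, and $R$, subject to
\[
U=v+(w_q-w_i)V+(w_q-w_i)^2R .
\]
Substituting $w_q$ for $w_i$ gives $U=v|_{w_i=w_q}$. Then $V=\partial v/\partial w_i$, and $R$ is determined by Taylor's formula. In this way all derivatives are eliminated. The resulting polynomial equations take the form (c) once their coefficients and all intermediate products, means and sums are named as unknowns.
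\end{proof}

Fix a constrained system and a solution $f$. Define vectors $a_j\in\C[[w]]^3$, indexed by the set $J$ consisting of $1,2,3,4$ and all pairs $\mu\nu$, by
\begin{gather*}
a_1=(1,0,0),\quad a_2=(0,1,0),\quad a_3=(0,0,1),\quad a_4=(1,1,1),\\
a_{\mu\nu}=(1,f_\mu,f_\nu).
\end{gather*}
Let $\mathcal T$ consist of all triples of indices
\begin{equation}
\label{eq:triples}
(1,4,\mu\mu),\qquad(3,\mu\mu,\mu\nu),\qquad(2,\nu\nu,\mu\nu),
\end{equation}
together with one triple for each equation (c). According to the form of the equation, this is the triple of indices of
\begin{equation}
\label{eq:staudt}
\begin{gathered}
(1,0,0),\ (1,1,f_\mu),\ (1,f_\nu,f_\lambda),\quad\text{or of}\\
(1,-1,f_\mu),\ (1,1,f_\nu),\ (1,0,f_\lambda).
\end{gathered}
\end{equation}
In each triple the three vectors have determinant zero, and the first two are independent at $w=0$. Put $L=\{1,\dots,q\}\sqcup\mathcal T$. For $\ell\in\mathcal T$, let $J_\ell\subset J$ be the set of members of $\ell$. For $i\leq q$, let $J_i$ consist of $1,2,3,4$ and those $\mu\mu$ for which $f_\mu$ is forbidden to involve $w_i$. These index sets depend only on the system.

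Let $a'=(a'_j)_{j\in J}$ be any family with $a'\equiv a\bmod\mm^2$, and write $[j_1j_2j_3]=\det(a'_{j_1},a'_{j_2},a'_{j_3})$. For $j=\mu\nu$, the affine coordinates of $a'_j$ in the projective frame $a'_1,\dots,a'_4$ are
\[
P_j=\left(\frac{[1j3][423]}{[j23][143]},\ \frac{[12j][423]}{[j23][124]}\right)\in\C[[w]]^2 .
\]
Let $f'_\mu$ be the first entry of $P_{\mu\mu}$. Then $w'=(f'_1,\dots,f'_q)$ is a system of coordinates. We denote by $f[a']$ the tuple $(f'_\mu)$ expressed in these coordinates. Thus $f[a]=f$, and the operation $a'\mapsto f[a']$ preserves convergence and congruences modulo powers of $\mm$.

\begin{lemma}
\label{lem:configuration}
Suppose that $[j_1j_2j_3]=0$ for all triples in $\mathcal T$. Suppose also that for each $i\leq q$ some formal vector field $\theta_i$ with $\theta_i(0)=\partial/\partial w_i$ annihilates $P_{\mu\mu}$ for all $\mu\mu\in J_i$. Then $f[a']$ solves the constrained system.
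\end{lemma}

\begin{proof}
Since $\theta_i$ annihilates $w'_{i'}$ for $i'\neq i$, it is a unit times $\partial/\partial w'_i$. This gives (b), and hence (a). The triples~\eqref{eq:triples} give $P_{\mu\nu}=(f'_\mu,f'_\nu)$, and then the triples~\eqref{eq:staudt} give (c).
\end{proof}

We shall verify these hypotheses through one observation. Let $\theta$ be a derivation of the fraction field $K$ of $\C[[w]]$. Suppose that, for all $j$ in a subset of $J$,
\begin{equation}
\label{eq:parallel}
\theta a'_j+Sa'_j+c_ja'_j=0,
\end{equation}
where $c_j\in K$ and the matrix $S$ does not depend on $j$. For indices in that subset we then have
\begin{equation}
\label{eq:bracket}
\theta[j_1j_2j_3]=-(\tr S+c_{j_1}+c_{j_2}+c_{j_3})\,[j_1j_2j_3].
\end{equation}
Each index occurs equally often in the numerators and denominators of $P_j$. Hence $\theta P_j=0$ whenever the subset contains $1,2,3,4$ and $j$.

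%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps of corank two}
\label{sec:two}

We keep the notation of Section~\ref{sec:configurations}. We first construct a map $\vp$ from the configuration $a$, and then show that its approximations remember the constrained system.

The construction needs a bounded array with restricted support. In three variables, and without bounds, arrays of this kind are related to Roberts' computations in \cite{R1,R2}. Taking many variables makes a contraction argument available.

\begin{lemma}
\label{lem:moments}
There are rational numbers $\gamma_\alpha$, $\alpha\in\N^{201}$, such that
\[
\gamma_0=1,\qquad|\gamma_\alpha|\leq4,\qquad\sum_{r=1}^{201}\gamma_{\alpha+e_r}=\gamma_\alpha,
\]
and $\gamma_\alpha=0$ unless $3\alpha_r\leq2|\alpha|+1$ for all $r$.
\end{lemma}

\begin{proof}
Consider polynomial functions on the hyperplane $\sum\tau_r=1$ in $\C^{201}$. For each $i$, the function $\tau_i$ and the vector
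\[
\zeta^i=\bigl(\tau_r-(1-\tau_i)/200\bigr)_{r\neq i}
\]
are affine coordinates on the hyperplane. Here $\zeta^i$ ranges over a linear space, which we give the maximum norm. Write $P=\sum\tau_i^aP_{ab}(\zeta^i)$ with $P_{ab}$ homogeneous of degree $b$, and put
\[
\|P\|_i=\sum_{a,b}\ \sup_{|\zeta^i|\leq1/200}|P_{ab}| .
\]
This norm is submultiplicative, and $\|\tau_r\|_i\leq1$ for all $r$. By Cauchy's inequalities, $\|P\|_i\leq4\sup_{\Omega_i}|P|$, where $\Omega_i=\{|\tau_i|\leq2,\ |\zeta^i|\leq1/100\}$.

Let $\Pi_i$ be the projection that keeps the terms with $a\geq2b+2$, and let $U_i$ be its range. It has norm one, is defined over $\Q$, and does not raise degrees. For $j\neq i$ we have $|\tau_j|\leq1/40$ and $|\zeta^j|\leq3$ on $\Omega_i$, so $|\tau_j|^2|\zeta^j|\leq1/200$ there. Hence $|P|\leq\|P\|_j/1600$ on $\Omega_i$ for $P\in U_j$, and
\[
\|P\|_i\leq\|P\|_j/400\qquad(P\in U_j,\ j\neq i).
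\]
So the operator $(P_i)\mapsto(\sum_{j\neq i}\Pi_iP_j)$ on $\bigoplus U_i$ has norm at most $1/2$ for the norm $\max\|P_i\|_i$. It preserves the finite-dimensional subspaces of bounded degree. Therefore, for each polynomial $P$, the equations
\[
\Pi_i\Bigl(P-\sum_jP_j\Bigr)=0,\qquad i=1,\dots,201,
\]
have a unique solution with $P_j\in U_j$. It is rational if $P$ is, and $\max\|P_i\|_i\leq2\max\|P\|_i$.

Let $\Lambda(P)$ be the value of $P-\sum P_j$ at the point $\tau_1=0$, $\zeta^1=0$. Then $\Lambda$ is linear, $\Lambda(1)=1$, $\Lambda$ vanishes on every $U_i$, and $|\Lambda(P)|\leq4\max\|P\|_i$. Put $\gamma_\alpha=\Lambda(\tau^\alpha)$. The recurrence holds because $\sum\tau_r=1$. If $3\alpha_r\geq2|\alpha|+2$, then $\tau^\alpha\in U_r$, so $\gamma_\alpha=0$.
\end{proof}

\subsection*{The vector field $\xi$}
Let $s=(s_1,s_2,s_3)$ be new variables, and put $g_j=a_j(w)\cdot s$. For $i\leq q$ let $\Theta_i=\partial/\partial w_i$. For $\ell\in\mathcal T$, let $b$ be the cross product of the first two vectors of $\ell$, choose $h$ with $b_h(0)\neq0$, and put
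\[
\Theta_\ell=\frac{s_h}{b_h}\Bigl(b_1\frac{\partial}{\partial s_1}+b_2\frac{\partial}{\partial s_2}+b_3\frac{\partial}{\partial s_3}\Bigr).
\]
This field is linear in $s$ with trace $1$. For every $\ell\in L$ we have $\Theta_\ell g_j=0$ when $j\in J_\ell$.

Let $J^*=J\sqcup\{\circ,\bullet\}$. The two extra indices belong to no $J_\ell$. Introduce further variables
\begin{gather*}
x_{jr},\ y_{jr}\quad(j\in J^*,\ 1\leq r\leq201),\qquad z_\ell\quad(\ell\in L),\\
v_j,\ v'_j\quad(j\in J),\qquad p_1^+,\ p_2^+,\ p_1^-,\ p_2^- .
\end{gather*}
Let $t$ denote all the variables except $w$, and let $d$ be the total number of variables $(w,t)$. Put
\[
X_j=\prod_rx_{jr},\qquad\rho_j=X_jv_jv'_j,\qquad m_\ell=z_\ell\prod_{j\in J^*}X_j^{e_{\ell j}},
\]
where $e_{\ell j}=4$ if $j\in J_\ell$ and $e_{\ell j}=5$ otherwise. Define
\[
\xi=\sum_{j,r}x_{jr}^6\frac{\partial}{\partial y_{jr}}+\Theta,\qquad\Theta=\sum_{\ell\in L}m_\ell\Theta_\ell .
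\]

\begin{lemma}
\label{lem:integrals}
Let $j\in J^*$, and let $g\in\C[[w]][s]$ satisfy $\Theta_\ell g=0$ whenever $j\in J_\ell$. Put
\[
T_j(g)=X_j\sum_{\nu\geq0}(-1)^\nu Z_\nu\,\Theta^\nu g,\qquad
Z_\nu=\sum_{|\alpha|=\nu}\frac{\gamma_\alpha}{\alpha!}\prod_r\Bigl(\frac{y_{jr}}{x_{jr}^6}\Bigr)^{\alpha_r}.
\]
Then $T_j(g)$ is a formal power series, and $\xi T_j(g)=0$. It converges if $a$ and $g$ do.
\end{lemma}

\begin{proof}
By hypothesis $\Theta g$ is divisible by $X_j^5$. Each further application of $\Theta$ contributes $X_j^4$. So $X_j\Theta^\nu g$ is divisible by $X_j^{4\nu+2}$ for $\nu\geq1$. This clears the denominators of $Z_\nu$, because $6\alpha_r\leq4\nu+2$ when $\gamma_\alpha\neq0$. The $\nu$-th term has degree $\nu$ in $y$, so the sum is a power series. The recurrence for $\gamma_\alpha$ gives $\xi Z_\nu=Z_{\nu-1}$, and $\xi T_j(g)$ telescopes to zero.

In the convergent case, Cauchy's inequalities give $|\Theta_{\ell_1}\cdots\Theta_{\ell_\nu}g|\leq C^{\nu+1}\nu!$ on a fixed polydisc. Since $\sum_{|\alpha|=\nu}\nu!/\alpha!=201^\nu$, the $\nu$-th term is bounded by $4C(201\,C\,|L|\,|y|)^\nu$ for $|x|,|z|\leq1$.
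\end{proof}

\subsection*{The vector field $\eta$}
Let $\Gamma$ be the free abelian group with basis $\sigma,\kappa,\varepsilon$, $\deg x_{jr}$, $\deg v'_j$. Grade the remaining variables by
\begin{gather*}
\deg w_i=0,\qquad\deg s_h=\sigma,\qquad\deg p_i^\pm=\pm\varepsilon,\\
\deg y_{jr}=6\deg x_{jr}-\kappa,\qquad\deg m_\ell=\kappa,\qquad\deg\rho_j=-\sigma .
\end{gather*}
The last two conditions define $\deg z_\ell$ and $\deg v_j$. Then $\xi$ is homogeneous of degree $\kappa$. For $g$ homogeneous in $s$, the series $T_j(g)$ is homogeneous of the degree of $X_jg$. Call a monomial in $t$ \emph{neutral} if its degree in $\Gamma$ is zero.

\begin{lemma}
\label{lem:neutral}
Let $t_*$ be any of the variables $t$. The only neutral monomial dividing $m_\ell t_*$ is $1$. A neutral monomial dividing $\rho_js_ht_*$, or dividing $m_\ell\rho_js_ht_*$ with $j\in J_\ell$, is $1$ or has the form $\rho_js_{h'}$.
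\end{lemma}

\begin{proof}
Counted with multiplicity, a neutral monomial has as many factors $p^+$ as $p^-$, as many $y$ as $z$, and as many $s$ as $v$. Also, $v_{j'}$ and $v'_{j'}$ occur with the same exponent $\beta_{j'}$. In the cases considered there is therefore no factor $p^\pm$, and all $\beta_{j'}$ vanish, except that $\beta_j$ may be $1$ in the last two cases.

Suppose that some $y_{j'r}$ occurs. Then it is $t_*$, and exactly one $z$ occurs, which must be the factor $z_\ell$ of $m_\ell$. The coefficient of $\deg x_{j'r}$ gives $6\leq e_{\ell j'}+\beta_{j'}$. But the right-hand side is at most $5$, since $e_{\ell j}=4$ for $j\in J_\ell$. So no $y$ or $z$ occurs, and the exponent of each $x_{j'r}$ is $\beta_{j'}$.
\end{proof}

Let $N$ bound the total degrees of all the monomials $m_\ell\rho_js_ht_*$. Choose a homomorphism $\omega:\Gamma\to\Z$ with $\omega(\varepsilon)=1$ that is non-zero on the degrees of the finitely many non-neutral monomials of total degree at most $N$. Call $\omega(\deg G)$ the \emph{weight} of a homogeneous series $G$, and put
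\[
\eta=\sum_{t_*}\omega(\deg t_*)\,t_*\frac{\partial}{\partial t_*}.
\]

\subsection*{The map $\vp$}
Let $\mathcal G$ be the following list of homogeneous first integrals of $\xi$: the variables $x,z,v,v'$; all $x_{jr}^6y_{j'r'}-x_{j'r'}^6y_{jr}$; and $T_j(w_i)$, $T_j(s_h)$ for $j\in\{\circ,\bullet\}$. The components of $\vp$ are
\begin{itemize}
\item the series $F_j=v_jv'_jT_j(g_j)$, $j\in J$;
\item the four products $p_i^+p_{i'}^-$;
\item for $G\in\mathcal G$ of weight $e$ and $i=1,2$, the series $G\,(p_i^-)^e$ if $e\geq0$, and $G\,(p_i^+)^{-e}$ if $e<0$.
\end{itemize}
Thus $\eta\vp=\xi\vp=0$. The map $\vp$ converges if $f$ does, and has rational coefficients if $f$ does. For fixed $f(0)$, it depends $\mm$-adically continuously on $f$.

\begin{lemma}
\label{lem:good}
The matrix $A$ with columns $\eta,\xi$ and the matrix $D\vp$ form a good pair. In particular, $\vp$ has corank two.
\end{lemma}

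\begin{proof}
The ideal $I_2(A)$ contains every $x_{jr}^7$, so its height is at least $4$. For $j\in\{\circ,\bullet\}$, the initial forms of $T_j(w_i)$ and $T_j(s_h)$ are $X_jw_i$ and $X_js_h$. Hence the initial forms of $\mathcal G$ have rank $d-5$ wherever $X_\circ\neq0$ or $X_\bullet\neq0$: among the $d-4$ variables other than $p^\pm$, only one direction in $y$ is missed. Where in addition $p^+\neq0$ and $p^-\neq0$, the products $p_i^+p_{i'}^-$ have rank $3$, and the initial forms of the components of $\vp$ have rank at least $d-2$. The excluded set has codimension two. A non-zero Jacobian minor of initial forms is the initial form of the corresponding minor of $D\vp$. So $\hgt I_{d-2}(D\vp)\geq2$ by (F2).
\end{proof}

For a formal map $\psi$ with the same source and target as $\vp$, let $a_j(\psi)\in\C[[w]]^3$ be the vector of coefficients of $\rho_js_1,\rho_js_2,\rho_js_3$ in the component of $\psi$ that corresponds to $F_j$. Thus $a(\vp)=a$.

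\begin{proposition}
\label{prop:two}
For all sufficiently large $c$ the following holds. Let $k>c$, and let $\psi$ be a formal map of corank at least two with
\[
\psi\equiv\vp\bmod\mm^c,\qquad\eta\psi\equiv0\bmod\mm^k .
\]
Then the constrained system has a solution congruent to $f[a(\psi)]$ modulo $\mm^{k-c}$, which is convergent if $\psi$ is convergent, and algebraic if $r^2(\psi)\leq d-2$.
\end{proposition}

\begin{proof}
Let $c_0$ be given by Lemmas~\ref{lem:lift} and~\ref{lem:good}, and take $c\geq c_0+N+3$.

\emph{Step 1: normalization.} By Lemma~\ref{lem:lift}, $\psi$ is annihilated by formal vector fields
\[
\eta'\equiv\eta\bmod\mm^{k-c_0},\qquad\xi'\equiv\xi\bmod\mm^{N+3}.
\]
The Poincar\'e--Dulac theorem gives a formal automorphism $g\equiv\mathrm{id}\bmod\mm^{k-c_0}$ with $g^*\eta'=\eta+\nu$, where $[\eta,\nu]=0$ and $\ord\nu\geq2$. The part of $\psi\circ g$ of weight $e$ is annihilated by $e+\nu$. Since $\nu$ raises orders, this part vanishes for $e\neq0$. So $\Psi=\psi\circ g$ has the following property:
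\begin{equation}
\label{eq:normal}
\text{all monomials in $t$ of total degree $\leq N$ occurring in $\Psi$ are neutral.}
\end{equation}

Write $g=\sum g_\beta(w)t^\beta$. If $\psi$ converges, then \eqref{eq:normal} is a finite system of convergent equations for the series $g_\beta-g_\beta(0)$, $|\beta|\leq N$, and it involves no derivatives of them. By (F4) we may then replace $g$ by a convergent automorphism, keeping \eqref{eq:normal} and the congruence $g\equiv\mathrm{id}\bmod\mm^{k-c_0}$.

In either case put $a'=a(\Psi)$ and $\xi''=g^*\xi'$. Then $\xi''\Psi=0$ and $\xi''\equiv\xi\bmod\mm^{N+2}$. Also $a'\equiv a(\psi)\bmod\mm^{k-c}$ and $a'\equiv a\bmod\mm^2$, and $a'$ converges if $\psi$ does. We show that $f[a']$ is the required solution.

\emph{Step 2: the equations.} Expand the $w$-components of $\xi''$ in powers of $t$, and let $\theta_\ell$ be the coefficient of $m_\ell$. It is a vector field in $w$. Modulo $\mm^2$, it equals $\partial/\partial w_i$ for $\ell=i\leq q$, and zero for $\ell\in\mathcal T$.

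A monomial of $\Psi$ can contribute to the coefficient of a monomial $\mu$ in $\xi''\Psi$ only if it divides $\mu t_*$ for some variable $t_*$. Take $\mu=m_i$. By \eqref{eq:normal} and Lemma~\ref{lem:neutral}, we get $\theta_i(\Psi|_{t=0})=0$ for all $i\leq q$. Hence
\begin{equation}
\label{eq:vanish}
\Psi|_{t=0}=0 .
\end{equation}

Now take $\mu=m_\ell\rho_js_h$ with $j\in J_\ell$, in the component corresponding to $F_j$. By Lemma~\ref{lem:neutral} and~\eqref{eq:vanish}, only the terms $\rho_j\,a'_j\cdot s$ contribute. We obtain
\[
\theta_\ell a'_j+S_\ell a'_j+c_{\ell j}a'_j=0\qquad(j\in J_\ell).
\]
Here $(S_\ell)_{hh'}$ is the coefficient of $m_\ell s_h$ in $\xi''(s_{h'})$, and $c_{\ell j}$ is the sum, over the variables $t_*$ dividing $\rho_j$, of the coefficients of $m_\ell t_*$ in $\xi''(t_*)$. These equations have the form~\eqref{eq:parallel}.

For $\ell=i\leq q$ they give $\theta_iP_{\mu\mu}=0$ for $\mu\mu\in J_i$. For $\ell=(j_1,j_2,j_3)\in\mathcal T$, comparison with $\xi$ gives $\tr S_\ell(0)=1$ and $c_{\ell j}(0)=0$. By~\eqref{eq:bracket}, $\theta_\ell$ then multiplies $[j_1j_2j_3]$ by a unit. Since $\theta_\ell$ raises orders, $[j_1j_2j_3]=0$. By Lemma~\ref{lem:configuration}, $f[a']$ is a solution.

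\emph{Step 3: algebraicity.} Suppose that $r^2(\psi)\leq d-2$. By Lemmas~\ref{lem:torsion} and~\ref{lem:lift}, $D\Psi$ has rank $d-2$ and its cokernel embeds in a free module. This remains true over $K[[t]]$, where $K$ is the fraction field of $\C[[w]]$. Indeed, $K[[t]]$ is the completion of the localization of $\C[[w,t]]$ at $(t)$, and so it is flat over $\C[[w,t]]$.

Let $R=(R_1,\dots,R_l)$ generate $\ker\Psi^*$, a prime ideal of height $n-d+2$. By the Jacobian criterion \cite[\S30]{Mat}, the matrix $DR(\Psi)$ has rank $n-d+2$. So over the fraction field of $K[[t]]$ its kernel is spanned by the columns of $D\Psi$.

Let $\delta$ be any derivation of the field $K$ that vanishes on $\C(w')$. No continuity is assumed. Let it act on $K[[t]]$ coefficientwise. By~\eqref{eq:vanish}, the series $R(\Psi)$ converges $(t)$-adically. We may therefore apply $\delta$ to $R(\Psi)=0$ and get $DR(\Psi)\,\delta\Psi=0$. Thus $\delta\Psi$ is a torsion element of $\coker D\Psi$ over $K[[t]]$. It follows that
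\[
\delta\Psi=\zeta\Psi
\]
for a vector field $\zeta$ in $(w,t)$ with coefficients in $K[[t]]$.

Let $\theta\in\sum K\,\partial/\partial w_i$ be the $w$-part of $\zeta$ at $t=0$. Take the coefficients of $\rho_js_h$, using Lemma~\ref{lem:neutral} as in Step~2. This gives equations~\eqref{eq:parallel} for the derivation $\delta-\theta$ and all $j\in J$. So $\delta-\theta$ annihilates every $f'_\mu$. In particular $\theta w'=\delta w'=0$, whence $\theta=0$ and $\delta f'_\mu=0$. In characteristic zero, an element annihilated by all derivations over a subfield is algebraic over that subfield. Hence each $f'_\mu$ is algebraic over $\C(w')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:universal}}
\label{sec:proof-main}

From now on $x$ denotes all $d$ variables of $\vp$. We lower the corank by cutting the fibres with a variable hyperplane. For a map $\chi(x)$ and $\lambda\in\C^d$, put
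\[
\Phi_\chi(x,\lambda)=\bigl(\lambda,\ \lambda\cdot x,\ \chi(x)\bigr).
\]
If $\chi$ has corank two, then $\Phi_\chi$ has corank one. The next proposition reverses this operation for nearby maps. Its convergence argument follows the pattern of~\cite{Ma}.

\begin{proposition}
\label{prop:one}
Suppose that $D\vp$ belongs to a good pair. For all sufficiently large $c$ the following holds. Let $k>c$, let $\chi\equiv\vp\bmod\mm^c$, and let $\Phi'\equiv\Phi_\chi\bmod\mm^k$ have positive corank. Then there is a map $\psi\equiv\chi\bmod\mm^k$ of corank at least two, convergent if $\Phi'$ is, with $r^2(\psi)\leq r^2(\Phi')-d-1$.
\end{proposition}

We need a division lemma over $\mathcal R=\C[[x,\mu]]$, where $\mu$ is a row of $d$ variables.

\begin{lemma}
\label{lem:division}
Let $A,B$ be matrices over $\mathcal R$ with $BA=0$ which reduce at $\mu=0$ to a good pair $(A_0,B_0)$. Put $(\alpha,\beta)=\mu A$. If $\Sigma=(\Sigma_1,\Sigma_2)$ is an $n\times2$ matrix with $\beta\Sigma_1-\alpha\Sigma_2\in\im B$, then
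\[
\Sigma=q\,(\alpha,\beta)+BA'
\]
for some column $q\in\mathcal R^n$ and some $d\times2$ matrix $A'$.
\end{lemma}

\begin{proof}
The initial forms of $\alpha,\beta$ in $\mu$ are $(\alpha_0,\beta_0)=\mu A_0$. Let $\mathfrak p\subset\OO[\mu]$ be a prime containing them. If $\mathfrak p\supset I_2(A_0)$, then $\hgt\mathfrak p\geq4$. Otherwise, after inverting a minor of $A_0$, we may use $\alpha_0,\beta_0$ as two of the polynomial variables, and so $\hgt\mathfrak p\geq2+\hgt(\mathfrak p\cap\OO)$. By (F2), the ideals
\[
(\alpha,\beta),\qquad(\alpha,\beta)+I_2(A),\qquad(\alpha,\beta)+I_{d-2}(B)
\]
have heights at least $2$, $4$ and $4$. So $\alpha,\beta$ are coprime, and by (F3) the complex defined by $A,B$ is exact over $\mathcal R/(\alpha,\beta)$.

Write $\beta\Sigma_1-\alpha\Sigma_2=B\zeta$. Exactness gives $\zeta\equiv\beta\zeta_1-\alpha\zeta_2$ modulo $\im A$, for some $\zeta_1,\zeta_2$. Hence $\beta(\Sigma_1-B\zeta_1)=\alpha(\Sigma_2-B\zeta_2)$, and coprimality yields $q$.
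\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
After a change of $\lambda$ congruent to the identity modulo $\mm^k$, we have $\Phi'=(\lambda,G,p_0)$ with $G\equiv\lambda\cdot x$ and $p_0\equiv\chi$ modulo $\mm^k$. Put $\mu=D_xG$ and $B=D_xp_0$, where $D_x$ is always taken at fixed $\lambda$. Then $(x,\mu)$ is a system of coordinates, so $\C[[x,\lambda]]=\mathcal R$. By hypothesis the matrix $\binom{B}{\mu}$ has rank less than $d$.

Taking the terms linear in $\mu$ in its $d\times d$ minors that contain the last row, we see that $B_0=B|_{\mu=0}$ has rank at most $d-2$. Since $B_0\equiv D\vp\bmod\mm^{c-1}$, Lemma~\ref{lem:lift} gives a good pair $(A_0,B_0)$. Put $(\alpha_0,\beta_0)=\mu A_0$.

\emph{Step 1.} We find $q$ and $A\equiv A_0\bmod(\mu)$ with
\begin{equation}
\label{eq:first}
(B+q\mu)A=0 .
\end{equation}
Start with $q=0$ and $A=A_0$. Suppose that $\Sigma=(B+q\mu)A$ has order at least $l\geq1$ in $\mu$, and let $\Sigma^l$ be its part of degree $l$. Put $(\alpha,\beta)=\mu A$. Apply the matrix $\binom{B+q\mu}{\mu}$, which has rank less than $d$, to the vectors $A\binom{\beta}{-\alpha}$ and $A\binom10$, and to $d-2$ coordinate vectors $e_i$ with independent images under $B_0$. The resulting columns are
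\[
\binom{\beta\Sigma_1-\alpha\Sigma_2}{0},\qquad\binom{\Sigma_1}{\alpha},\qquad\binom{(B+q\mu)e_i}{\mu_i}.
\]
Expand their $d\times d$ minors along the last row. The terms coming from the entries $\mu_i$ have order at least $2l+2$ in $\mu$. The parts of degree $l+2$ therefore show that $\beta_0\Sigma_1^l-\alpha_0\Sigma_2^l$ depends linearly on the $B_0e_i$. By Lemma~\ref{lem:torsion}, it lies in $\im B_0$.

Lemma~\ref{lem:division} for $(A_0,B_0)$ now gives $\Sigma^l=q'(\alpha_0,\beta_0)+B_0A'$. We may take $q'$ and $A'$ homogeneous in $\mu$, of degrees $l-1$ and $l$. Replacing $(q,A)$ by $(q-q',A-A')$ raises the order of $\Sigma$. In the limit we obtain~\eqref{eq:first}.

If $\Phi'$ converges, we replace $(q,A)$ by a close convergent solution of~\eqref{eq:first}, using (F4). By (F1), $(A|_{\mu=0},B_0)$ is still a good pair. Write $q_0$ and $A^{(0)}$ for the solution obtained, and put $\tilde B=B+q_0\mu$ and $(\alpha,\beta)=\mu A^{(0)}$. By (F2) and (F3), $\ker\tilde B=\im A^{(0)}$.

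\emph{Step 2.} Introduce a variable $\lambda_0$ and put $h=G-\lambda_0$, so that $\C[[x,\lambda,\lambda_0]]=\mathcal R[[h]]$. Let $\nabla$ denote differentiation in $x$ at fixed $(\lambda,\lambda_0)$. We construct
\[
\hat\psi=\sum_{l\geq0}p_lh^l,\qquad\hat A=\sum_{l\geq0}A^{(l)}h^l\qquad\text{with}\qquad(\nabla\hat\psi)\hat A=0 .
\]
With $q_l=(l+1)p_{l+1}$ we have $\nabla\hat\psi=\sum(D_xp_l+q_l\mu)h^l$. So the equation of order zero in $h$ is~\eqref{eq:first}, and the equation of order $l\geq1$ is
\begin{equation}
\label{eq:recursion}
\begin{gathered}
q_l\,(\alpha,\beta)+\tilde BA^{(l)}=-\Sigma,\quad\text{where}\\
\Sigma=\sum_{0\leq i<l}(D_xp_{l-i})A^{(i)}+\sum_{0<i<l}q_{l-i}\,\mu A^{(i)} .
\end{gathered}
\end{equation}
Suppose that the equations of order less than $l$ are solved, and set the undetermined coefficients equal to zero. The columns of $\hat A$ define vector fields $\zeta_1,\zeta_2$ annihilating $\lambda$ and $\lambda_0$. They satisfy $\zeta_i\hat\psi\equiv h^l\Sigma_i\bmod h^{l+1}$, and $(\zeta_1h,\zeta_2h)\equiv(\alpha,\beta)\bmod h$. Hence
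\[
[\zeta_1,\zeta_2]\hat\psi\equiv lh^{l-1}(\alpha\Sigma_2-\beta\Sigma_1)\bmod h^l .
\]
Subtracting a combination of $\zeta_1,\zeta_2$ from the bracket preserves this congruence. Since $\ker\tilde B=\im A^{(0)}$, we can subtract such combinations, one power of $h$ at a time, until the field is divisible by $h^{l-1}$. It follows that $\alpha\Sigma_2-\beta\Sigma_1\in\im\tilde B$. By Lemma~\ref{lem:division}, \eqref{eq:recursion} is solvable.

\emph{Step 3.} Suppose that $\Phi'$ converges. The left-hand side of~\eqref{eq:recursion} is a fixed convergent matrix applied to $(q_l,A^{(l)})$. Solve each equation using (F4) and (F5), with $\varrho$ so small that $\mu$, $q_0$ and $A^{(0)}$ have finite norms. Put
\[
Y_l=\sup_{1/2\leq t<1}(1-t)^l\,\bigl|(q_l,A^{(l)})\bigr|_{t\varrho}.
\]
Since $p_l=q_{l-1}/l$, Cauchy's inequality between the radii $t$ and $t+(1-t)/(l+1)$ gives $(1-t)^l|D_xp_l|_{t\varrho}\leq CY_{l-1}$. Thus, with a larger constant $C$,
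\[
Y_l\leq C\sum_{0\leq i<l}Y_iY_{l-1-i}+C\sum_{0<i<l}Y_iY_{l-i}\qquad(l\geq1).
\]
So $\sum_{l\geq1}Y_lh^l$ is majorized by the solution of $Y=Ch(Y_0+Y)^2+CY^2$, $Y(0)=0$, which converges by the implicit function theorem. Hence $\hat\psi$ converges.

\emph{Step 4.} Let $\psi(x)$ be the restriction of $\hat\psi$ to $\lambda=0$, $\lambda_0=0$. As $\hat A$ has rank two, $\nabla\hat\psi$ has rank at most $d-2$, and so has $D\psi$. On this subspace $h=G(x,0)\in\mm^k$, so $\psi\equiv\chi\bmod\mm^k$.

Let $R$ be a formal relation of $\Phi'$. Then $R(\lambda,\lambda_0,\hat\psi)$ is divisible by $h$ and is annihilated by the first column $\zeta_1$ of $\hat A$. Since $\zeta_1h\equiv\alpha\neq0\bmod h$, inspection of the lowest power of $h$ shows that it is zero. So $r^2(\lambda,\lambda_0,\hat\psi)\leq r^2(\Phi')$, and Lemma~\ref{lem:slice} gives the bound on $r^2(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
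Extend $\hat u$ to a solution $f$ of a constrained system by Lemma~\ref{lem:becker}. Construct $\vp$ as in Section~\ref{sec:two}, and let $\Phi=\Phi_\vp$. Given $\Phi'$, Proposition~\ref{prop:one} with $\chi=\vp$ yields a map $\psi\equiv\vp\bmod\mm^k$ of corank at least two, convergent if $\Phi'$ is. If $\Phi'$ is formally regular, then $r^2(\Phi')\leq2d-1$, and so $r^2(\psi)\leq d-2$. Finally, $\eta\psi\equiv0\bmod\mm^k$ and $f[a(\psi)]\equiv f\bmod\mm^{k-N}$. Proposition~\ref{prop:two} and Lemma~\ref{lem:becker} give the solution $u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analytic consequences}
\label{sec:analytic}

\begin{proof}[Proof of Corollary~\ref{cor:artin}]
For (a), apply Theorem~\ref{thm:universal} to $u'=u$ and $\hat u=e^w$. The only solution with $u(0)=1$ is transcendental. For (b), apply it to $w^2u'=u-w$, whose only formal solution $\sum_{l\geq1}(l-1)!\,w^l$ diverges.
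\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
We adapt an equation of Denef and Lipshitz~\cite{DL}. By the Davis--Putnam--Robinson--Matiyasevich theorem~\cite{Mt}, there is a polynomial $P$ over $\Z$ such that
\[
E=\{e\in\N:\ P(e,\alpha)\neq0\text{ for all }\alpha\in\N^l\}
\]
is not recursively enumerable. Consider the following system for $u$ and $U$:
\begin{gather*}
(1-w_2)\cdots(1-w_{l+1})\,P\Bigl(w_1\frac{\partial}{\partial w_1},\dots,w_{l+1}\frac{\partial}{\partial w_{l+1}}\Bigr)u=U,\\
\partial U/\partial w_i=0\qquad(i\geq2).
\end{gather*}
If a solution has $U\equiv w_1^e\bmod\mm^{e+1}$, then the coefficients of $u$ satisfy $P(e,\alpha)u_{e,\alpha}=1$ for all $\alpha$, so $e\in E$. Conversely, for $e\in E$ these equations define a solution with $U=w_1^e$ and $u\in\mm^e$. It has rational coefficients, and it converges because $|P(e,\alpha)|\geq1$.

Let $\vp$ be the map of Section~\ref{sec:two} for the zero solution, and let $c$ serve in Propositions~\ref{prop:two} and~\ref{prop:one}. Put $k=e+1+c$. We claim that a sufficiently large $e$ lies in $E$ if and only if there is a polynomial map $\chi$ over $\Q$ such that
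\begin{itemize}
\item[(1)] $\chi\equiv\vp\bmod\mm^c$, $\eta\chi=0$, and the $U$-component of $f[a(\chi)]$ is congruent to $w_1^e$ modulo $\mm^{e+1}$;
\item[(2)] $\Phi_\chi$ is congruent modulo $\mm^k$ to a holomorphic germ (respectively, a formal map) of positive corank.
\end{itemize}
If (1) and (2) hold, the two propositions give a solution with $U\equiv w_1^e\bmod\mm^{e+1}$, so $e\in E$. If $e\in E$, let $\vp_e$ be the convergent map built from the solution described above. By continuity, $\vp_e\equiv\vp\bmod\mm^c$ for large $e$. The Taylor polynomial of $\vp_e$ of degree $k-1$ then satisfies (1) and (2).

Condition (1) is decidable, as it involves only finitely many fixed rational coefficients of $\vp$. If (2) were decidable, $E$ would be recursively enumerable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{CR consequences}
\label{sec:cr}

For a holomorphic germ $F:(\C^e_z\times\C^e_x,0)\to(\C^n,0)$, consider the real analytic submanifold
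\[
M_F=\{(z,F(z,\bar z))\}\subset\C^{e+n}
\]
of dimension $2e$. Its complex tangent space at a point is conjugate-isomorphic to the kernel of $D_xF(z,\bar z)$. A holomorphic germ vanishes on $M_F$ if and only if it is a relation of the map $(z,F(z,x))$. Hence, as in~\cite{AS}, the generic CR dimension $m$ of $M_F$ and its holomorphic closure dimension are
\begin{equation}
\label{eq:cr}
m=e-\operatorname{rank}D_xF,\qquad\dim_{HC}(M_F)_0=r^3(z,F).
\end{equation}
For $k\geq1$, the real analytic submanifolds with the same $k$-jet as $M_F$ are the $M_{F'}$ with $F'\equiv F\bmod\mm^{k+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $\Phi:(\C^d,0)\to(\C^n,0)$ and $k$ be as in Corollary~\ref{cor:artin}(a). Enlarge $k$ so that every map congruent to $\Phi$ modulo $\mm^k$ has rank at least $d-1$. Put $e=d+m-1$, $F(z,x)=\Phi(x_1,\dots,x_d)$, and $M=M_F$. By~\eqref{eq:cr}, $M$ has generic CR dimension $m$.

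Let $M'=M_{F'}$ be as in the theorem. Then $D_xF'$ has rank $d-1$. So the map
\[
\Phi'(x_1,\dots,x_d)=F'(0;x_1,\dots,x_d,0,\dots,0)
\]
has corank one and is congruent to $\Phi$ modulo $\mm^k$. It is not formally regular, that is, $r^2(\Phi')\geq d$. Restriction to a subspace does not increase $r^2$. By~\eqref{eq:cr} and Lemma~\ref{lem:slice},
\[
\dim_{HC}M'_0\geq r^2(z,F')\geq e+r^2(\Phi')\geq e+d=\dim M'-m+1 .
\]
Jumps are biholomorphically invariant and do not occur on real algebraic manifolds~\cite{AS}. This gives the last assertion.
\end{proof}

The same restriction to $z=0$ shows that, for $F(z,x)=\Phi(x)$, the $k$-jet of $M_F$ is that of a real analytic submanifold of positive generic CR dimension if and only if the $k$-jet of $\Phi$ is that of a holomorphic germ of positive corank. This proves the statement made after Theorem~\ref{thm:undecidable}.

\begin{proof}[Proof of Corollary~\ref{cor:hypersurface}]
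With $\Phi$ as in Corollary~\ref{cor:artin}(a), let
\[
H=\{(z_0,z)\in\C\times\C^d:\ \operatorname{Im}z_0=\|\Phi(z)\|^2\}.
\]
It is pseudoconvex, and it is minimal because $\Phi\not\equiv0$. Any non-zero holomorphic vector field annihilating $\Phi$ is tangent to $H$.

Write $H$ as $\bar z_0=\sum_\beta Q_\beta(z_0,z)\bar z^\beta$. Then $Q_0=z_0$. The $Q_\beta$ with $\beta\neq0$ span the same linear space as the components of $\Phi$. To see this, make the non-zero components linearly independent by a unitary change of the target. So $\Phi=\sum_{0<|\beta|\leq l}c_\beta Q_\beta$ for some $l$ and some vectors $c_\beta\in\C^n$.

Let $H'$ be a real algebraic hypersurface with the same $k$-jet. Its coefficients $Q'_\beta$ are Nash functions, and a holomorphic vector field tangent to $H'$ annihilates all of them. If $H'$ is holomorphically degenerate, the map $(Q'_0,\sum c_\beta Q'_\beta)$ therefore has rank at most $d$. Take $(Q'_0,z)$ as coordinates. The restriction of $\sum c_\beta Q'_\beta$ to $Q'_0=0$ is then a Nash map of positive corank, congruent to $\Phi$ modulo $\mm^{k+1-l}$. For large $k$ this contradicts Corollary~\ref{cor:artin}(a).
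\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:examples}

A jump alone does not prevent algebraic approximation.

\begin{example}
\label{ex:removable}
The surface $\{z_2=|z_1|^2,\ z_3=|z_1|^2e^{\bar z_1}\}\subset\C^3$ of~\cite{AS}, which is derived from Osgood's map, has a jump at $0$. So has its product with $\C^m$, which has generic CR dimension $m$. Replacing the exponential by a Taylor polynomial gives a real algebraic manifold with the same generic CR dimension and arbitrarily high contact. Nothing in the rank condition prevents this truncation.
\end{example}

\begin{example}
In Theorem~\ref{thm:jump} the exponential is protected from truncation. By the proof of Lemma~\ref{lem:becker}, the equation $u'=u$ is equivalent to
\[
U(w_2)=(1+w_2-w_1)\,u(w_1)+(w_2-w_1)^2R(w_1,w_2).
\]
Without the restrictions on the variables of $u$ and $U$, any solution could be approximated by polynomial ones. Step~2 of Proposition~\ref{prop:two} shows that the rank condition enforces both the equation and the restrictions. So the function $e^{w_1}$ can be recovered exactly from the Taylor coefficients of every manifold $M'$ in Theorem~\ref{thm:jump}.
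\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
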